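\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[french,english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A kinetic eikonal equation for the hard-sphere Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a disturbance travels through a gas of hard spheres governed by the nonlinear Boltzmann equation. In the hyperbolic scaling, around a smooth compressible Euler flow, we identify the exponential size $e^{-\varphi/\eps}$ of the difference of two solutions. For initial phases of small enough slope, and away from the zones where it is flat, $\varphi$ is the viscosity solution of a kinetic eikonal equation. The Hamiltonian is the top eigenvalue of a perturbation of the linearised collision operator. It reduces to that of geometrical acoustics for small gradients, and it is infinite when the gradient exceeds the inverse mean free path of a fast molecule. We deduce that the Boltzmann equation inherits the domains of dependence of the Euler system, up to exponentially small errors. For small localised perturbations of a global Maxwellian, we also obtain the exact asymptotics, exponent and prefactor, ahead of the sound front. The proofs use no maximum principle.

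\vskip 0.5\baselineskip
\selectlanguage{french}
\begin{center}{\bf R\'esum\'e}\end{center}
{\bf Une \'equation eikonale cin\'etique pour l'\'equation de Boltzmann des sph\`eres dures.}
Autour d'un \'ecoulement d'Euler compressible r\'egulier, la taille exponentielle de la diff\'erence de deux solutions de l'\'equation de Boltzmann est r\'egie par une \'equation de Hamilton-Jacobi. Les domaines de d\'ependance du syst\`eme d'Euler subsistent ainsi \`a une erreur exponentiellement petite pr\`es. Nous calculons aussi l'asymptotique exacte d'une petite perturbation localis\'ee en avant du front sonore.
\end{abstract}

\selectlanguage{french}
\section*{Version fran\c{c}aise abr\'eg\'ee}

Soient deux solutions de l'\'equation de Boltzmann \eqref{B}, proches de la maxwellienne locale d'un \'ecoulement d'Euler $(\rho,u,\theta)$, dont la diff\'erence initiale est de taille $e^{-\varphi_0/\eps}$. Si la pente de $\varphi_0$ est assez petite, cette diff\'erence est de taille $e^{-\varphi/\eps}$ hors des zones o\`u $\varphi$ est plate, la phase $\varphi$ \'etant la solution de viscosit\'e de
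\[
\partial_t\varphi+u\cdot\nabla_x\varphi+\rho\sqrt\theta\,H\big(\nabla_x\varphi/\rho\big)=0\,.
\]
Ici $H(p)$ est la plus grande valeur propre de $L+p\cdot v$, o\`u $L$ est l'op\'erateur de collision lin\'earis\'e (Th\'eor\`eme \ref{HJ}). La sym\'etrie de $L$ remplace le principe du maximum. Toute sous-solution lipschitzienne fournit une estimation d'\'energie \`a poids, uniforme en $\eps$, d'o\`u un r\'esultat de domaine de d\'ependance (Th\'eor\`eme \ref{DD}). La borne inverse provient d'une \'equation de transport pour l'amplitude le long des rayons. Enfin, pour une petite perturbation localis\'ee de l'\'equilibre, la m\'ethode du col donne un \'equivalent de la solution en avant du front sonore (Th\'eor\`eme \ref{TAIL}).

\selectlanguage{english}
\section{Hyperbolic limit of the Boltzmann equation and its Hamilton-Jacobi equation}

The Boltzmann equation for hard spheres reads, in the hyperbolic scaling,
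\begin{equation}\label{B}
\partial_tF^\eps+v\cdot\nabla_xF^\eps=\frac1\eps Q(F^\eps,F^\eps)\,,\qquad (x,v)\in\R^3\times\R^3\,,
\end{equation}
\[
Q(F,G)(v)=\frac1{4\pi}\int_{\R^3}\int_{S^2}|v-v_*|\big(F(v_*')G(v')-F(v_*)G(v)\big)\,d\sigma\,dv_*\,,
\]
where $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$. For the linear BGK model with bounded velocities, Bouin and Calvez \cite{BC} proved that in this scaling the phase of the solution converges to the solution of a Hamilton-Jacobi equation, which differs from the one predicted by the diffusion approximation. We address the same question for \eqref{B}. The fluid limit is now the compressible Euler system, whose signals travel at the speed of sound, while molecules can be arbitrarily fast. The problem is to measure the part of a disturbance that outruns sound. Two ingredients of \cite{BC} are missing: the velocities are unbounded, and there is no maximum principle, since the difference of two solutions does not keep a sign.

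Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $Lg=M^{-1/2}\big(Q(M,\sqrt Mg)+Q(\sqrt Mg,M)\big)$. The cell problem is the eigenproblem for $A(p)=L+p\cdot v$ in $L^2(\R^3_v)$, and we set
\begin{equation}\label{H}
H(p)=\sup_{\|g\|=1}\Big(\la Lg,g\ra+\int p\cdot v\,|g|^2\,dv\Big)\,.
\end{equation}
We show in Proposition \ref{cell} that $H$ is convex, radial, and finite exactly for $|p|\le1$. For $|p|<1$ it is an isolated eigenvalue of $A(p)$, with a finite rank orthogonal projector $\Pi(p)$. Let $\Sigma\subset(0,1)$ be the set of radii at which this rank is not locally constant. It has no accumulation point in $[0,1)$. We put
\[
\cP=\{p:\ 0<|p|<1,\ |p|\notin\Sigma\}\,,\qquad r_*=\min(\Sigma\cup\{1\})>0\,.
\]

Let $(\rho,u,\theta)$ be a smooth Euler flow on $[0,T]\times\R^3$, bounded with all its derivatives, with $\inf\rho>0$ and $\inf\theta>0$. Let $\mu=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta}$, and define $L_\mu$ like $L$, with $\mu$ in place of $M$. The change of variable $v=u+\sqrt\theta\,V$ turns $L_\mu$ into $\rho\sqrt\theta L$. Hence the top eigenvalue of $L_\mu+p\cdot v$ is
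\[
\cH(t,x,p)=u\cdot p+\rho\sqrt\theta\,H(p/\rho)\,.
\]
We denote its projector by $\Pi_\mu(p)$.

We compare two families of solutions $F^\eps,\tilde F^\eps$ of \eqref{B}, and we write $w^\eps=\tilde F^\eps-F^\eps$. We assume that they are in the regime of the Euler limit: for some $\alpha_0>0$,
\begin{gather}
|F^\eps-\mu|+|\tilde F^\eps-\mu|\le C\eps\,e^{-\alpha_0|v|^2}\,,\label{A1}\\
R^\eps:=\frac{F^\eps+\tilde F^\eps-2\mu}{2\eps}\ \text{ converges a.e.},\qquad e^{\alpha_0|v|^2}w^\eps\in L^\infty(0,T;L^2_{x,v})\ \text{ for each }\eps\,.\label{A2}
\end{gather}
Such solutions are provided by the Hilbert expansion. For flows with moderate temperature variation, \cite[Theorem 1.2]{GJJ} gives $F^\eps=\mu+\sum_{n=1}^5\eps^nF_n+\eps^3F_R^\eps$, where $\mu^{-1/2}F^\eps_R$ is $O(1)$ in $L^2$ and $O(\eps^{-3/2})$ in $L^\infty$, as soon as the initial remainder is bounded in a weighted $L^2\cap L^\infty$ space.

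\begin{theorem}\label{HJ}
Let $0<r<r_*$. There is $\Lambda\ge0$, depending only on $r$ and on the flow, and equal to zero for a uniform flow, with the following property. Let $\varphi_0\ge0$ be smooth, with bounded derivatives, and such that $\sup|\nabla\varphi_0|/\rho(0,\cdot)<re^{-\Lambda T}$. Assume \eqref{A1}, \eqref{A2} and
\begin{equation}\label{data}
w^\eps(0)=\eta_\eps\,e^{-\varphi_0/\eps}\sqrt{\mu(0)}\,g_0\,,\qquad g_0\in L^2_{x,v}\,,\quad \eps\log\eta_\eps\to0\,,
\end{equation}
where $\Pi_\mu(\nabla\varphi_0)g_0\ne0$ at almost every $x$ such that $\nabla\varphi_0(x)\neq0$. Then the problem
\begin{equation}\label{eik}
\partial_t\varphi+u\cdot\nabla_x\varphi+\rho\sqrt\theta\,H\Big(\frac{\nabla_x\varphi}\rho\Big)=0\,,\qquad\varphi(0)=\varphi_0\,,
\end{equation}
has a unique Lipschitz viscosity solution with $|\nabla_x\varphi|\le r\rho$. For every $t\in(0,T)$ and every connected open set $O\subset\R^3$ on which $\varphi(t,\cdot)$ is not constant,
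\begin{equation}\label{LD}
\lim_{\eps\to0}-\eps\log\|w^\eps(t)\|_{L^2(O\times\R^3)}=\inf_O\varphi(t,\cdot)\,.
\end{equation}
\end{theorem}

The flow need not be small, and \eqref{LD} remains valid after $\varphi$ has developed singularities. The condition on $g_0$ says that the leading mode is excited. For small slopes it holds for the density perturbation $g_0=b(x)\sqrt\mu$ with $b>0$, by Proposition \ref{cell}(iii).

For small gradients we have
\begin{equation}\label{exp}
H(p)=c|p|+d|p|^2+O(|p|^3)\,,
\end{equation}
where $c=\sqrt{5/3}$ is the speed of sound and $d>0$ is the sound diffusivity of the Navier-Stokes-Fourier system. The first term turns \eqref{eik} into the eikonal equation of geometrical acoustics, and the second is the viscous correction. No such expansion detects the constraint $|\nabla_x\varphi|\le\rho$. This constraint comes from the linear growth of the collision frequency: the mean free path of a very fast molecule is $\eps/\rho$. It is this growth that makes unbounded velocities compatible with the hyperbolic scaling.

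The upper bound behind Theorem \ref{HJ} needs no restriction involving $r_*$, and it is local. We call a Lipschitz function $\psi$ on $[0,T]\times\R^3$ \emph{admissible} if, for some $r<1$,
\[
|\nabla_x\psi|\le r\rho\,,\qquad\partial_t\psi+\cH(t,x,\nabla_x\psi)\le0\quad\text{a.e.}
\]

\begin{theorem}\label{DD}
Let $\psi$ be admissible, with $\Omega=\{\psi>0\}$ bounded. Let $F^\eps,\tilde F^\eps$ solve \eqref{B} and satisfy \eqref{A1} for $(t,x)\in\Omega$, with the same data on $\Omega\cap\{t=0\}$. Then, for small $\eps$,
\[
\sup_{t\le T}\ \iint_{\psi(t,x)>0}e^{2\psi/\eps}\,|\tilde F^\eps-F^\eps|^2\,dx\,dv\le C\,.
\]
\end{theorem}

Nothing is assumed outside $\Omega$, where the solutions may be far apart and contain shocks. If $\chi$ is Lipschitz and $\partial_t\chi+u\cdot\nabla\chi+c\sqrt\theta|\nabla\chi|\le-\eta<0$, then $\kappa\chi$ is admissible for small $\kappa>0$, by \eqref{exp}. The theorem therefore applies strictly inside the acoustic domains of dependence.

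Our last result concerns a localised disturbance of the equilibrium, for all times. We take $\eps=1$, write $F=M+\sqrt Mf$, and set $[f_0]=\sup_{x,v}\sum_{|j|\le4}\la v\ra^3|\partial_x^jf_0|$. We denote by $H^*$ the Legendre transform of $H$.

\begin{theorem}\label{TAIL}
There is $\delta_0>0$ such that, if $f_0$ is supported in $|x|\le1$ and $[f_0]\le\delta_0$, the global solution of \eqref{B} with datum $M+\sqrt Mf_0$ has the following properties.

{\rm(i)} For $|p|\le r<1$ and all $(t,x)$, we have $\|f(t,x,\cdot)\|_{L^2_v}\le C_r[f_0]\,e^{tH(p)-p\cdot x}$.

{\rm(ii)} There is a real analytic map $a:\cP\to L^2_v$, with $a(p)\in\Ran\Pi(p)$, such that for $\xi=\nabla H(p)$ and $t\to\infty$,
\begin{equation}\label{asym}
f(t,t\xi,\cdot)=\frac{e^{-tH^*(\xi)}}{(2\pi t)^{3/2}\sqrt{\det \mathrm{D}^2H(p)}}\,\Big(a(p)+O(t^{-1/2})\Big)\quad\text{in }L^2_v\,,
\end{equation}
and $a(p)=\Pi(p)\int e^{p\cdot x}f_0\,dx+O([f_0]^2)$. Both hold locally uniformly in $p\in\cP$.

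{\rm(iii)} If the total momentum and the total energy of $F(0)-M$ are not both zero, then $a(p)\ne0$ for almost every $p$ with $|p|<r_*$.
\end{theorem}

The map $\nabla H$ sends $\{0<|p|<r_*\}$ diffeomorphically onto a shell $\{c<|\xi|<c_*\}$. In case (iii), the exact decay rate along almost every ray of this shell is thus $H^*(\xi)$. By (i), the decay rate is at least $H^*(\xi)$ along all rays. The function $H^*$ vanishes exactly for $|\xi|\le c$. It behaves like $(|\xi|-c)^2/4d$ just beyond $c$, and like $|\xi|+O(1)$ at infinity.

Let us compare with earlier work. The result of \cite{BC} was extended to other scattering kernels and to reaction fronts by Bouin \cite{Bo}, and completed in higher dimension by Caillerie \cite{Cai}. Bouin, Calvez, Grenier and Nadin \cite{BCGN} treated Gaussian velocities with a constant collision rate, which requires another scaling and leads to a nonlocal equation. All these works rely on the maximum principle. For hard spheres, Liu and Yu \cite{LY1,LY2} obtained pointwise upper bounds on the Green's function. For the nonlinear equation, and for rougher data than ours, Lin, Wang and Wu \cite{LWW} proved a bound $e^{-(t+|x|)/C_\delta}$ in the region $|x|\ge(c+\delta)t$, under a smallness condition depending on $\delta$. To our knowledge the exponent, the lower bound, and the case of a nonuniform flow are new.

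Several of our tools are borrowed. The cell problem appears, with the wave speed $H(p)/|p|$ as parameter, in the theory of weak shocks \cite{NT,CN}. Exponential weights are used as in Davies' method \cite{Da}, and the splitting in Step 2 below is Caflisch's \cite{Caf}. Testing against the cell eigenvector is a form of the perturbed test function method \cite{Ev}. The saddle point computation is classical in large deviations \cite{BR}; see \cite{Br} for its use with hydrodynamic dispersion relations.

We leave three questions open.
\begin{enumerate}
\item We do not know whether $\Sigma$ is empty, that is, whether $r_*=1$. No Perron-Frobenius argument is available. Propositions \ref{upper} and \ref{lower} below do hold for every $r<1$, and they identify $\cH$ on the whole ball $|p|<\rho$, apart from the exceptional spheres.
\item Where $\varphi(t,\cdot)$ is flat we only prove the upper bound on $w^\eps$. In view of the Huygens principle, we do not expect \eqref{LD} to hold there for all data.
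\item For supersonic velocities $\xi\notin\nabla H(\cP)$, Theorem \ref{TAIL} gives no lower bound.
\end{enumerate}

\section{Proof of Theorems \ref{HJ} and \ref{DD}}

We first study the cell problem. We then prove a weighted energy estimate, which gives the upper bounds. A transport equation for the amplitude gives the lower bound along smooth rays. Finally we show that such rays are numerous enough to identify the viscosity solution. The positive constants $C,\kappa$ may change from line to line.

\medskip
\noindent\textbf{Step 1. The cell problem.}\medskip

We recall some classical facts, see \cite[Chapter 7]{CIP} and \cite[Chapter 3]{Gl}. The operator $L$ is self-adjoint and nonpositive on $\cD=\{g:\la v\ra g\in L^2\}$, and its kernel is spanned by $\sqrt M$, $v_i\sqrt M$, $|v|^2\sqrt M$. It splits as $L=-\nu+K$, where $\nu(v)=\int|v-v_*|M(v_*)\,dv_*$ satisfies $|v|\le\nu\le|v|+\sqrt3$ and $\inf\nu>0$. The operator $K$ is compact, with kernel $\mathsf k_2-\mathsf k_1$,
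\[
\mathsf k_1=|v-v_*|\sqrt{M(v)M(v_*)}\,,\quad \mathsf k_2=\frac{Ce^{-E}}{|v-v_*|}\,,\quad E=\frac{|v-v_*|^2}8+\frac{(|v|^2-|v_*|^2)^2}{8|v-v_*|^2}\,.
\]
Setting $\mathsf k^\eta=(|v-v_*|+|v-v_*|^{-1})e^{-\eta E}$, we have
\begin{equation}\label{grad}
\mathsf k_1+\mathsf k_2\le C\,\mathsf k^1\,,\qquad\int\mathsf k^\eta(v,v_*)\,dv_*\le\frac{C_\eta}{\la v\ra}\quad\text{for all }\eta>0\,.
\end{equation}
For a unit vector $e$, let $\phi^0_e=\sqrt{3/10}\,\big(|v|^2/3+c\,e\cdot v\big)\sqrt M$.

\begin{proposition}\label{cell}
{\rm(i)} The function $H$ is convex and radial, and $H(p)\ge c|p|$. It is at most $\|K\|$ for $|p|\le1$ and infinite for $|p|>1$. For $|p|<1$ it is an isolated eigenvalue of $A(p)$, of finite multiplicity.

{\rm(ii)} The set $\Sigma$ has no accumulation point in $[0,1)$. The maps $H$ and $\Pi$ extend holomorphically near $\cP$, where $\Pi(z)$ is a Riesz projector of $A(z)$ and $A(z)\Pi(z)=H(z)\Pi(z)$. On $\cP$,
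\[
\Pi\,v\,\Pi=(\nabla H)\,\Pi\,,\qquad \mathrm{D}^2H>0\,.
\]
In particular $H(p)>2H(p/2)$ for $0<|p|<1$.

{\rm(iii)} For $0<|p|<r_*$ the eigenvalue $H(p)$ is simple. The expansion \eqref{exp} holds, and a unit eigenvector satisfies $\phi_{se}=\phi^0_e+O(s)$ in $L^2$ as $s\to0^+$.
\end{proposition}

\noindent\textbf{Proof.} By \eqref{H}, $H$ is a supremum of affine functions, and it is invariant under rotations. The function $p\cdot v-\nu$ is nonpositive if $|p|\le1$, and unbounded above if $|p|>1$. This gives the bound $\|K\|$ and the domain of $H$. The compression of $e\cdot v$ to $\ker L$ has eigenvalues $c,0,0,0,-c$, and $\phi^0_e$ is the unit eigenvector for $c$. Taking $g=\phi^0_e$ in \eqref{H} yields $H(p)\ge c|p|$. For $|p|<1$, Weyl's theorem places the essential spectrum of $A(p)$ below $-(1-|p|)\inf\nu<0$. This proves (i).

For $|\Re z|<1$, the operators $A(z)$ with domain $\cD$ form a holomorphic family of type (A), self-adjoint for real $z$. Fix $s_0\in[0,1)$. By Rellich's theorem \cite[Chapter VII]{Ka}, for $s$ near $s_0$ the spectrum of $A(se)$ near $H(s_0e)$ consists of finitely many analytic branches, with analytic eigenvectors. Two branches either coincide or meet locally only at $s_0$. Hence $\Sigma$ does not accumulate at $s_0$. At $s_0=0$ the slopes of the branches are $c,0,0,0,-c$. This gives (iii), with $d=\la(-L)^{-1}(e\cdot v-c)\phi^0_e,(e\cdot v-c)\phi^0_e\ra$.

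Near $p\in\cP$, the Riesz projector of $A(z)$ for a small circle around $H(p)$ is holomorphic. For real $z$ it equals $\Pi(z)$, because the two ranks agree. The relation $A\Pi=H\Pi$ extends by analytic continuation, with $H=\operatorname{tr}(A\Pi)/\operatorname{tr}\Pi$. Differentiating it once gives $\Pi v\Pi=(\nabla H)\Pi$. Differentiating it twice gives, for a unit vector $\phi\in\Ran\Pi$,
\[
\partial_e^2H=2\la(H-A)^{-1}h,h\ra\,,\qquad h=(e\cdot v-\partial_eH)\phi\in\Ran(1-\Pi)\,.
\]
This is positive, as $e\cdot v-\partial_eH$ vanishes only on a plane. Thus $H$ is strictly convex along each radius, and $H(0)=0$ gives the last inequality. \hfill$\square$

\medskip
Write $L_\mu=-\nu_\mu+K_\mu$, so that $\nu_\mu\ge\rho|v-u|$. The kernel of $K_\mu$ is $\rho\theta^{-1}(\mathsf k_2-\mathsf k_1)(V,V_*)$, and
\[
8\theta\,E(V,V_*)=|v-v_*|^2+\Big((v+v_*-2u)\cdot\frac{v-v_*}{|v-v_*|}\Big)^2.
\]
Hence the derivatives of this kernel in $(\rho,u,\theta)$ are bounded by $C\,\mathsf k^{1/2}(V,V_*)$. Those of $\nu_\mu$ are $O(\la v\ra)$. So $L_\mu+p\cdot v:\cD\to L^2$ depends smoothly on $(t,x,p)$. By the Riesz formula, so does $\Pi_\mu(p):L^2\to\cD$ as long as $p/\rho\in\cP$.

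\medskip
\noindent\textbf{Step 2. Uniform weighted bounds.}\medskip

Let $\cT=\partial_t+v\cdot\nabla_x$. Since $Q$ is bilinear, the difference $w^\eps$ solves exactly
\[
\cT w^\eps=\frac1\eps(\cK-\nu_\mu)w^\eps+\cB^\eps w^\eps\,,\qquad\cK=\sqrt\mu\,K_\mu\,\mu^{-1/2}\,,\quad\cB^\eps w=Q(R^\eps,w)+Q(w,R^\eps)\,.
\]
Fix $\alpha>0$ with $2\alpha<\alpha_0$ and $4\alpha\sup\theta<1$. Let $m=e^{\alpha|v|^2}$, and let $L^2_*$ be the space with norm $\|w\|_*=\|mw\|_{L^2}$. The next two bounds concern operators in $v$. They are uniform in $(t,x,\eps)$.

First, $\cK$ is bounded on $L^2_*$, and
\begin{equation}\label{Ktail}
\|\one_{|v|>N}\cK\|_{L^2_*\to L^2_*}\le CN^{-1/2}\,.
\end{equation}
Indeed, $\log(m\sqrt\mu)$ equals $-q|V|^2/4$ plus an affine function of $V$, where $q=1-4\alpha\theta$ stays in a compact subset of $(0,1)$. Since $\big||V|^2-|V_*|^2\big|\le4E$,
\[
\frac{(m\sqrt\mu)(v)}{(m\sqrt\mu)(v_*)}\le e^{qE+C|V-V_*|}\le Ce^{(1+q)E/2}\,.
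\]
The kernel of $m\cK m^{-1}$ is therefore at most $C\,\mathsf k^\eta(V,V_*)$ for some $\eta>0$. Schur's test and \eqref{grad} give the claim.

Second, $\cB^\eps$ is the sum of a multiplication by a function of size $O(\la v\ra)$ and of a bounded operator on $L^2_*$. Indeed, $|R^\eps|\le Cm^{-2}$ by \eqref{A1}. After conjugation by $m$, the integral part of $\cB^\eps$ is thus dominated by the kernel $\mathsf k_1+\mathsf k_2$ associated with the Maxwellian $m^{-2}$.

Let $\psi$ be admissible and $\lambda=\cT\psi$. From the definition of $\cH$, and from $H\ge0$, we obtain for almost every $(t,x)$,
\begin{equation}\label{sign}
\lambda+L_\mu\le0\ \text{ in }L^2_v\,,\qquad\lambda\le(v-u)\cdot\nabla_x\psi\le r\nu_\mu\,.
\end{equation}
The function $W=e^{\psi/\eps}w^\eps$ solves the following equation, with $S=0$:
\begin{equation}\label{W}
\cT W=\frac1\eps(\lambda-\nu_\mu+\cK)W+\cB^\eps W+S\,.
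\end{equation}

\begin{proposition}\label{upper}
Let $\psi$ be admissible and $\eps$ small. Every solution $W\in L^\infty(0,T;L^2_xL^2_*)$ of \eqref{W} satisfies
\begin{equation}\label{est}
\sup_{t\le T}\|W(t)\|_*\le C\Big(\|W(0)\|_*+\int_0^T\|S\|_*\,dt\Big)\,,
\end{equation}
where $C$ depends on $\psi$ only through $r$. In particular, under \eqref{A1} and \eqref{A2},
\begin{equation}\label{est2}
\sup_{t\le T}\|e^{\psi(t)/\eps}w^\eps(t)\|_*\le C\,\|e^{\psi(0)/\eps}w^\eps(0)\|_*\,.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} Fix $N$ such that the norm in \eqref{Ktail} is at most $\frac12(1-r)\inf\nu_\mu$. Consider the system
\begin{align}
\cT g&=\frac1\eps(\lambda+L_\mu)g+\frac1\eps\,\mathcal JZ\,,\label{g}\\
\cT Z&=\frac1\eps\big(\lambda-\nu_\mu+\one_{|v|>N}\cK\big)Z+\cB^\eps Z+\mathcal C^\eps g+S\,,\label{Z}
\end{align}
where
\[
\mathcal J=\mu^{-1/2}\one_{|v|\le N}\cK\,,\qquad\mathcal C^\eps g=\cB^\eps(\sqrt\mu\,g)-(\cT\sqrt\mu)\,g\,.
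\]
The operator $\mathcal J:L^2_*\to L^2$ is bounded. So is $\mathcal C^\eps:L^2\to L^2_*$, because $\la v\ra^3m\sqrt\mu$ is bounded.

By \eqref{sign}, for small $\eps$ both \eqref{W} and the system \eqref{g}--\eqref{Z} are transport equations with a nonnegative, locally bounded absorption coefficient, perturbed by bounded operators. Integrating along characteristics, we see that they are uniquely solvable and that the energy identity holds. If $\sqrt\mu\,g+Z=W$ at $t=0$, the sum $\sqrt\mu\,g+Z$ solves \eqref{W}, hence it equals $W$ for all times.

Using \eqref{sign} again, and absorbing $\cB^\eps$ into $(1-r)\nu_\mu/\eps$, we get
\begin{equation}\label{ode}
\frac d{dt}\|g\|\le\frac{C_1}\eps\|Z\|_*\,,\qquad\frac d{dt}\|Z\|_*\le-\frac\kappa\eps\|Z\|_*+C\|g\|+\|S\|_*\,.
\end{equation}
The singular terms cancel in the derivative of $\|g\|+(C_1/\kappa)\|Z\|_*$. Gronwall's lemma, with $g(0)=0$ and $Z(0)=W(0)$, gives \eqref{est}. To obtain \eqref{est2}, we apply \eqref{est} to the weights $\min(\psi,n)$, which are admissible since $\cH(t,x,0)=0$, and we let $n\to\infty$. \hfill$\square$

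\medskip
\noindent\textbf{Proof of Theorem \ref{DD}.} Let $W=(e^{\psi/\eps}-1)w^\eps$ in $\Omega$, and $W=0$ elsewhere. Then $W(0)=0$. Moreover $W$ solves \eqref{W}, with $R^\eps$ replaced by $\one_\Omega R^\eps$ and $S=\eps^{-1}\lambda\one_\Omega w^\eps$. By \eqref{A1} we have $|S|\le C\one_\Omega\la v\ra e^{-\alpha_0|v|^2}$, so that $W$ is bounded by \eqref{est}. It remains to write $e^{\psi/\eps}w^\eps=W+w^\eps$ in $\Omega$. \hfill$\square$

\medskip
\noindent\textbf{Step 3. Transport of the amplitude.}\medskip

A curve $\gamma:[0,t_0]\to\R^3$ is a \emph{regular ray} of $\psi$ if two conditions hold. Near its graph, $\psi$ is a $C^2$ solution of $\partial_t\psi+\cH(t,x,\nabla\psi)=0$ with $\nabla\psi/\rho\in\cP$. And $\gamma$ is an integral curve of the field $\xi=\nabla_p\cH(t,x,\nabla\psi)$.

\begin{proposition}\label{lower}
Let $\psi$ be admissible, and let $\gamma$ be a regular ray of $\psi$ on $[0,t_0]$. Assume \eqref{A1}, \eqref{A2} and \eqref{data} with $\varphi_0=\psi(0)$. Assume that $\Pi_\mu(\nabla\varphi_0)g_0\ne0$ almost everywhere near $\gamma(0)$. Then, for every open ball $B$ containing $\gamma(t_0)$,
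\[
\liminf_{\eps\to0}\ \eta_\eps^{-1}\big\|e^{\psi(t_0)/\eps}w^\eps(t_0)\big\|_{L^2(B\times\R^3)}>0\,.
\]
\end{proposition}

\noindent\textbf{Proof.} By \eqref{est2}, the function $\eta_\eps^{-1}e^{\psi/\eps}w^\eps$ belongs to $L^\infty(0,T;L^2_xL^2_*)$. We decompose it as $\sqrt\mu\,g^\eps+Z^\eps$ using \eqref{g}--\eqref{Z}, this time with $g^\eps(0)=g_0$ and $Z^\eps(0)=0$. By \eqref{ode}, $g^\eps$ and $Y^\eps=Z^\eps/\eps$ are bounded, uniformly in time. It is enough to argue along a subsequence for which they converge weakly-$*$, to $g$ and $Y$.

Multiplying \eqref{g} by $\eps$ and passing to the limit, we find
\begin{equation}\label{pol}
(\lambda+L_\mu)g=0\,.
\end{equation}
Next we pass to the limit in \eqref{Z}. The transpose of $\cB^\eps$ acts on a test function $\zeta$ by
\[
\frac1{4\pi}\iint|v-v_*|R^\eps(v_*)\big(\zeta(v')+\zeta(v'_*)-\zeta(v)-\zeta(v_*)\big)\,d\sigma\,dv_*\,.
\]
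By \eqref{A2} and dominated convergence, the product of this function with $\sqrt\mu$ converges strongly in $L^2$. Hence $\mathcal C^\eps g^\eps\rightharpoonup\mathcal Cg$, where $\mathcal C$ is defined with $\lim R^\eps$ in place of $R^\eps$, and
\[
\big(\nu_\mu-\lambda-\one_{|v|>N}\cK\big)Y=\mathcal Cg\,.
\]
By \eqref{sign} and the choice of $N$, the operator on the left has a bounded inverse on $L^2_*$. Therefore $\mathcal JY=\mathcal Eg$, where $\mathcal E(t,x)$ is a measurable, uniformly bounded family of operators on $L^2_v$.

Let $X(t,y)$ be the flow of the $C^1$ field $\xi$. Let $\mathcal U$ be the tube that it sweeps for $t\le t_0$ and $y$ close to $\gamma(0)$. In $\mathcal U$ we abbreviate $\Pi=\Pi_\mu(\nabla\psi)$. By Step 1, $\Pi:L^2\to\cD$ is $C^1$ in $(t,x)$, so $\cT\Pi=\partial_t\Pi+\sum v_i\partial_i\Pi$ is bounded on $L^2_v$. As $\psi$ solves the equation in $\mathcal U$, the kernel of $\lambda+L_\mu$ is $\Ran\Pi$. Thus \eqref{pol} means that $g=\Pi g$.

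We test \eqref{g} against $\Pi\zeta$, where $\zeta(t,x)\in L^2_v$ is $C^1$ and vanishes near the lateral boundary of $\mathcal U$. Because $\lambda+L_\mu$ is symmetric, the singular term disappears:
\[
\int\la g^\eps(t),\Pi\zeta(t)\ra\,dx=\int\la g_0,\Pi\zeta(0)\ra\,dx+\int_0^t\!\!\int\Big(\la g^\eps,\cT(\Pi\zeta)\ra+\la\mathcal JY^\eps,\Pi\zeta\ra\Big)dx\,ds\,.
\]
The right-hand side converges for every $t$. Hence $\Pi g^\eps(t)\rightharpoonup g(t)$ on each section of $\mathcal U$, for a weakly continuous representative of $g$. From $g=\Pi g$ and $\Pi v\Pi=\xi\Pi$ we get
\[
\la g,\cT(\Pi\zeta)\ra=\la g,\partial_t\zeta+\xi\cdot\nabla_x\zeta\ra+\la g,(\cT\Pi)\zeta\ra\,.
\]
Consequently $g$ is a weak solution in $\mathcal U$ of
\begin{equation}\label{transport}
\partial_tg+\nabla_x\cdot(\xi g)=\big((\cT\Pi)^*+\Pi\mathcal E\big)g\,,\qquad g(0)=\Pi g_0\,.
\end{equation}
In the coordinates $x=X(t,y)$ this is, for almost every $y$, a linear differential equation in $L^2_v$ with bounded coefficients. It follows that $\|g(t_0,X(t_0,y))\|\ge\kappa\|\Pi g_0(y)\|>0$ for almost every $y$ near $\gamma(0)$.

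We may thus choose $\zeta$, with $\zeta(t_0)$ supported in $B$, such that $\int\la g^\eps(t_0),\Pi\zeta(t_0)\ra\,dx$ has a nonzero limit. Since $g^\eps(t_0)$ is bounded in $L^2$, this integral stays away from zero when it is restricted to a large ball in $v$. On that ball $\sqrt\mu$ is bounded below, while $\|Z^\eps\|_*=O(\eps)$. The conclusion follows. \hfill$\square$

\medskip
\noindent\textbf{Step 4. Identification of the viscosity solution.}\medskip

Fix $r<r_*$. On $0<|p|\le r$ the function $H$ is smooth, with $|\nabla H|\le C$ and $H(p)\le C|p|$. Consider Hamilton's equations $\dot x=\nabla_p\cH$, $\dot p=-\nabla_x\cH$, and set $q=|p|/\rho(t,x)$. As long as $0<q\le r$,
\begin{equation}\label{q}
|\dot x|\le V_0\,,\qquad|\dot q|\le\Lambda q\,.
\end{equation}
Here $V_0$ and $\Lambda$ depend only on $r$ and on the flow, and $\Lambda=0$ if the flow is uniform. This defines $\Lambda$.

The Hamiltonian has a conical point at $p=0$, so we regularise it. For small $\delta>0$, choose a smooth radial function $H_\delta$ on $\R^3$, with $\mathrm{D}^2H_\delta>0$, such that
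\[
H_\delta=H\ \text{ for }\delta\le|p|\le r\,,\qquad H\le H_\delta\le H+C\delta\ \text{ for }|p|\le\delta\,.
\]
For $|p|\ge r$ we take it independent of $\delta$ and quadratic at infinity. Such a function exists because the radial derivative of $H$ is at least $c$ and has a positive derivative on $(0,r]$. It suffices to replace this radial derivative on $[0,\delta]$ by a smaller one that vanishes at the origin. Let $\varphi_\delta$ be the viscosity solution of \eqref{eik} with $H_\delta$ in place of $H$.

We use the following classical facts on smooth convex Hamiltonians \cite[Sections 6.3 and 6.4]{CS}. The function $\varphi_\delta$ is the value function of the associated action. Every point $(t_1,x_1)$ is reached by a minimiser $\gamma$. Together with its momentum $p$, it solves Hamilton's equations with $p(0)=\nabla\varphi_0(\gamma(0))$. We have $p(t_1)=\nabla_x\varphi_\delta(t_1,x_1)$ if this gradient exists. For $t<t_1$, the point $(t,\gamma(t))$ is neither singular nor conjugate, so that $\varphi_\delta$ is $C^2$ near it and $\nabla_x\varphi_\delta=p(t)$ there.

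Let $q_0=\sup|\nabla\varphi_0|/\rho(0,\cdot)$. The bounds \eqref{q} apply to the regularised flow while $\delta\le q\le r$. For small $\delta$, every minimiser therefore satisfies $q\le\max(q_0,\delta)e^{\Lambda T}<r$. Hence $|\nabla_x\varphi_\delta|\le r\rho$, and $\varphi_\delta$ is admissible because $H\le H_\delta$ on $|p|\le r$. By the comparison principle and the stability of viscosity solutions, $\varphi_\delta$ converges uniformly, as $\delta\to0$, to a viscosity solution $\varphi$ of \eqref{eik} with $|\nabla_x\varphi|\le r\rho$. The comparison principle also gives uniqueness in this class, since only the values of $H$ on $|p|\le r$ are involved.

The function $\varphi$ is Lipschitz and solves \eqref{eik} almost everywhere, so it is admissible. By \eqref{est2},
\[
\|w^\eps(t)\|_{L^2(O\times\R^3)}\le C\eta_\eps\exp\Big(-\frac1\eps\inf_O\varphi(t,\cdot)\Big)\,.
\]
This is one half of \eqref{LD}.

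For the other half, fix $t_0\in(0,T)$ and a level $\ell$ strictly between the infimum and the supremum of $\varphi(t_0,\cdot)$ on $O$. Since $O$ is connected, the set $\{\varphi(t_0,\cdot)<\ell\}$ has a boundary point $x_0\in O$. Given $\eta>0$, choose a ball $B=B(x_0,2\varrho)\subset O$ on which $\varphi(t_0,\cdot)\le\ell+\eta$. The function $\varphi(t_0,\cdot)$ is not constant on $B(x_0,\varrho)$. By continuity, neither is $\varphi(t_1,\cdot)$, for some $t_1\in(t_0,T)$ with $V_0(t_1-t_0)<\varrho$.

By uniform convergence, the oscillation of $\varphi_\delta(t_1,\cdot)$ on $B(x_0,\varrho)$ is bounded below for small $\delta$. So this ball contains a point $x_1$ at which $\nabla_x\varphi_\delta(t_1,\cdot)$ exists and $|\nabla_x\varphi_\delta|\ge\kappa\rho$, with $\kappa$ independent of $\delta$. Let $\gamma$ be a minimiser reaching $(t_1,x_1)$. If $\delta<\kappa e^{-\Lambda T}$, then \eqref{q} shows that $\delta<q<r$ along $\gamma$. Its restriction to $[0,t_0]$ is thus a regular ray of $\varphi_\delta$, with $\nabla\varphi_0(\gamma(0))\neq0$ and $\gamma(t_0)\in B$. Proposition \ref{lower}, applied with $\psi=\varphi_\delta$, yields
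\[
\limsup_{\eps\to0}-\eps\log\|w^\eps(t_0)\|_{L^2(O\times\R^3)}\le\sup_B\varphi_\delta(t_0,\cdot)\,.
\]
We let $\delta\to0$, then $\eta\to0$, and finally $\ell\to\inf_O\varphi(t_0,\cdot)$. This proves Theorem \ref{HJ}. \hfill$\square$

\section{Proof of Theorem \ref{TAIL}}

The perturbation solves $\cT f=Lf+\Gamma(f,f)$, where $\Gamma(f,g)=M^{-1/2}Q(\sqrt Mf,\sqrt Mg)$. In this section $\|\cdot\|$ is the norm of $L^2_v$, and $|g|_j=\sup_v\la v\ra^j|g|$. Note that $\|g\|\le C|g|_2$. It is classical \cite{CIP,Gl} that $|\Gamma(f,g)|_2\le C|f|_3|g|_3$, that $\Gamma(f,f)\perp\ker L$, and that
\begin{equation}\label{Kinf}
|Kg|_0\le C\|g\|\,,\qquad|Kg|_j\le C|g|_j\,.
\end{equation}
For $z=p+ik$, let $\hat f(t,z)=\int e^{z\cdot x}f(t,x)\,dx$, and let $G$ be the same transform of $\Gamma(f,f)$. The equation becomes
\begin{equation}\label{duh}
\hat f(t,z)=e^{tA(z)}\hat f_0(z)+\int_0^te^{(t-s)A(z)}G(s,z)\,ds\,,
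\end{equation}
and $|\hat f_0(z)|_3\le C[f_0]\la k\ra^{-4}$ for $|p|\le1$. The semigroup $e^{tA(z)}$ is holomorphic in $z$ for $|p|<1$. Whenever the right-hand side of \eqref{duh} is holomorphic in a tube and $O(\la k\ra^{-4})$ there, the Paley-Wiener theorem shows that it is the transform of the solution throughout that tube.

\medskip
\noindent\textbf{Step 1. Global bounds.}\medskip

With $\beta(k)=\min(|k|^2,1)$, we have
\begin{equation}\label{semi}
\|e^{tA(p+ik)}\|\le e^{tH(p)}\,,\qquad\|e^{tA(ik)}\|\le Ce^{-\kappa t\beta(k)}\,.
\end{equation}
The first bound follows from $\Re\la A(z)g,g\ra=\la A(p)g,g\ra$. The second is classical \cite{EP,UY}.

Bounds in $L^2_v$ can be upgraded as follows. Let $y'=A(z)y+G$ with $|p|\le\frac12$. Assume that $|y(0)|_3\le\omega(0)$ and $\|y(t)\|+|G(t)|_2\le\omega(t)$, where $\omega(s)\le(1+t-s)^2\omega(t)$ for $s\le t$. Then
\begin{equation}\label{up}
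|y(t)|_3\le C\omega(t)\,.
\end{equation}
Indeed,
\[
|y(t,v)|\le e^{-\nu t/2}|y(0,v)|+\int_0^te^{-\nu(t-s)/2}\big(|Ky|+|G|\big)(s,v)\,ds\,,
\]
and the time integral gains a factor $1/\nu$. Using \eqref{Kinf}, we bound $|y|_1$, $|y|_2$ and $|y|_3$ in turn.

Let $\Theta(t,k)=\la k\ra^{-4}(1+t\beta(k))^{-2}$. Let $\|f\|_X$ be the best constant such that, for all $t,k$ and all $|p|<\frac12$,
\[
|\hat f(t,ik)|_3\le\|f\|_X\,\Theta(t,k)\,,\qquad|\hat f(t,p+ik)|_3\le\|f\|_X\,\la k\ra^{-4}e^{tH(p)}\,.
\]
We have $\int\Theta\,dk\le C(1+t)^{-3/2}$. Splitting the convolutions in $k$ according to which argument exceeds $|k|/2$ for the first one, and according to whether the argument of $\Theta$ exceeds $1$ for the second one, we get
\[
\Theta*\Theta\le C(1+t)^{-3/2}\Theta\,,\qquad\Theta*\la\cdot\ra^{-4}\le C(1+t)^{-3/2}\la k\ra^{-4}\,.
\]
Since $e^{p\cdot x}\Gamma(f,g)=\Gamma(f,e^{p\cdot x}g)$, the transform $G$ of $\Gamma(f,g)$ satisfies, for $|p|<\frac12$,
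\begin{equation}\label{G1}
\frac{|G(t,ik)|_2}{\Theta(t,k)}+\frac{|G(t,z)|_2}{\la k\ra^{-4}e^{tH(p)}}\le C\|f\|_X\|g\|_X\,(1+t)^{-3/2}\,.
\end{equation}
The last factor is integrable in time, and $e^{-\kappa(t-s)\beta(k)}\Theta(s,k)\le C\Theta(t,k)$. By \eqref{semi} and \eqref{up}, the linear term of \eqref{duh} has $X$-norm at most $C[f_0]$, and the bilinear term has $X$-norm at most $C\|f\|_X\|g\|_X$. For small $\delta_0$, the contraction principle gives a global solution with $\|f\|_X\le C[f_0]$.

To reach all $|p|<1$, we share the weight between the two factors:
\[
e^{p\cdot x}\Gamma(f,f)=\Gamma\big(e^{p\cdot x/2}f,\,e^{p\cdot x/2}f\big)\,.
\]
It follows that $G$ is holomorphic for $|p|<1$, and that
\begin{equation}\label{G2}
\|G(t,z)\|\le C[f_0]^2\la k\ra^{-4}e^{2tH(p/2)}\,.
\end{equation}
Since $2H(p/2)<H(p)$, formula \eqref{duh} yields $\|\hat f(t,z)\|\le C_r[f_0]\la k\ra^{-4}e^{tH(p)}$ for $\frac12\le|p|\le r$. This bound is already known for $|p|<\frac12$. Assertion (i) now follows from the inversion formula
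\begin{equation}\label{inv}
f(t,x)=\frac1{(2\pi)^3}\int e^{-(p+ik)\cdot x}\hat f(t,p+ik)\,dk\,.
\end{equation}

\medskip
\noindent\textbf{Step 2. The linear flow at complex frequencies.}\medskip

\begin{lemma}\label{spec}
Let $\cP_0\subset\cP$ be compact. For every small enough $k_0>0$ there are $C,\kappa>0$ such that, for $p\in\cP_0$ and $k\in\R^3$,
\[
\big\|e^{tA(z)}-\one_{|k|\le k_0}\,e^{tH(z)}\Pi(z)\big\|\le Ce^{t(H(p)-\kappa)}\,.
\]
\end{lemma}

\noindent\textbf{Proof.} There is $\gamma_0>0$ such that $B_p:=H(p)-A(p)\ge\gamma_0(1-\Pi(p))$ on $\cP_0$. Take $k_0$ so small that $\|\Pi(z)-\Pi(p)\|\le\frac12$ for $|k|\le k_0$. On the invariant subspace $\ker\Pi(z)$ we then have $\|\Pi(p)g\|\le\frac12\|g\|$. Hence $\Re\la A(z)g,g\ra\le(H(p)-\frac34\gamma_0)\|g\|^2$ on this subspace, which settles the case $|k|\le k_0$.

For $|k|>k_0$ we use the Gearhart-Pr\"uss theorem in the form of \cite[Theorem 1.3]{We}. If $B$ is m-accretive and $\|(B-i\tau)g\|\ge\kappa\|g\|$ for all $\tau\in\R$ and all $g$ in its domain, then $\|e^{-tB}\|\le e^{\pi/2-\kappa t}$. We apply it to $B=B_p-ik\cdot v$.

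Suppose that no uniform $\kappa$ exists. Then there are $p_n\to p$ in $\cP_0$, affine functions $\ell_n=k_n\cdot v+\tau_n$ with $|k_n|>k_0$, and unit vectors $g_n$, such that $(B_{p_n}-i\ell_n)g_n\to0$. Taking real parts gives $\la B_{p_n}g_n,g_n\ra\to0$. Up to a subsequence, $g_n$ therefore converges to a unit vector $g\in\Ran\Pi(p)\subset\cD$.

Fix $\eta>0$ and let $\zeta_n=\ell_n^{-1}\one_{|\ell_n|>\eta}\,g$, which is bounded in $\cD$. The Cauchy-Schwarz inequality for the form $B_{p_n}\ge0$ gives $\la B_{p_n}g_n,\zeta_n\ra\to0$. Hence $\la\ell_ng_n,\zeta_n\ra\to0$, and so $\int_{|\ell_n|>\eta}|g|^2\to0$. The mass of $|g|^2$ thus concentrates on slabs of width at most $2\eta/k_0$. This is impossible for small $\eta$. \hfill$\square$

\medskip
\noindent\textbf{Step 3. The saddle point.}\medskip

Let $p\in\cP_0$. By Proposition \ref{cell}(ii) we may decrease $k_0$ and $\kappa$ so that
\[
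2H(p/2)+\kappa\le\Re H(z)\le H(p)-\kappa|k|^2\qquad\text{for }|k|\le k_0\,.
\]
By \eqref{G2}, the formula
\begin{equation}\label{a}
a(z)=\Pi(z)\Big(\hat f_0(z)+\int_0^\infty e^{-sH(z)}G(s,z)\,ds\Big)
\end{equation}
defines a holomorphic function near $\cP$, and the integral is $O([f_0]^2)$. Inserting Lemma \ref{spec} and \eqref{G2} into \eqref{duh}, we obtain
\[
\hat f(t,z)=\one_{|k|\le k_0}\,e^{tH(z)}a(z)+O\big(\la k\ra^{-4}e^{t(H(p)-\kappa)}\big)\,.
\]
We now use \eqref{inv} at $x=t\xi$, with $\xi=\nabla H(p)$. Since $H^*(\xi)=p\cdot\xi-H(p)$,
\[
e^{tH^*(\xi)}f(t,t\xi)=\frac1{(2\pi)^3}\int_{|k|\le k_0}e^{t(H(p+ik)-H(p)-ik\cdot\xi)}\,a(p+ik)\,dk+O(e^{-\kappa t})\,.
\]
The exponent equals $-\frac t2\mathrm{D}^2H(p)k\cdot k+O(t|k|^3)$, and its real part is at most $-\kappa t|k|^2$. The change of variable $k\to k/\sqrt t$ gives \eqref{asym}. This proves (ii).

\medskip
\noindent\textbf{Step 4. The amplitude does not vanish.}\medskip

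Let $p=se$ with $s>0$ small. The source $G(t,p)$ is orthogonal to $\phi^0_e\in\ker L$. By Proposition \ref{cell}(iii) and \eqref{G1},
\[
|\la G(t,p),\phi_p\ra|=|\la G(t,p),\phi_p-\phi^0_e\ra|\le Cs\,(1+t)^{-3/2}e^{tH(p)}\,.
\]
The nonlinear contribution to \eqref{a} is therefore $O(s)$, and
\[
\lim_{s\to0^+}\la a(se),\phi_{se}\ra=\sqrt{\frac3{10}}\iint\big(F(0)-M\big)\Big(\frac{|v|^2}3+c\,e\cdot v\Big)\,dx\,dv\,.
\]
Under the assumption of (iii), this limit is nonzero for some $e$. The analytic function $a$ is thus not identically zero on the connected set $\{0<|p|<r_*\}$, and its zeros form a null set. \hfill$\square$

\end{document}
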